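\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\sn}{{\mathsf s}}
\newcommand{\cs}{{\mathsf c}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbD}{{\mathbb D}}
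\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\begin{document}
\title[Nearly optimal diffusion approximation]{Strong diffusion approximation in averaging\\ with nearly optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C29; Secondary: 60F15, 60F17, 37A50}
\keywords{averaging, diffusion approximation, $\phi$-mixing, strong invariance principle, iterated sums, dynamical systems}

\begin{abstract}
We study the slow motion
$X_N(\frac{n+1}N)=X_N(\frac nN)+N^{-1/2}\Sig(X_N(\frac nN))\xi(n)+N^{-1}b(X_N(\frac nN),\xi(n))$
in $\bbR^d$, where the bounded centered stationary sequence $\xi$ is well approximated by a $\phi$-mixing family of $\sigma$-algebras. Neither invertibility nor any commutation relation is required of $\Sig$. If the dependence decays exponentially, as it does for H\"older observables of uniformly hyperbolic maps, we construct one Brownian motion whose rescalings drive diffusions $\Xi_N$ with
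$\sup_{t\le T}|X_N(t)-\Xi_N(t)|=O(N^{-1/2}\log^\ka N)$, almost surely and in every $L^p$. The exponent $1/2$ is best possible. If the dependence decays like $n^{-a}$, $a\ge4$, we obtain every almost sure exponent below $a/(2a+2)$, together with explicit moment bounds. The main step is an approximation of Koml\'os--Major--Tusn\'ady type for sums and iterated sums simultaneously.
\end{abstract}
\maketitle

\section{Introduction}

Consider the recurrence relation
\begin{equation}\label{rec}
X_N(\tfrac{n+1}N)=X_N(\tfrac nN)+N^{-1/2}\Sig(X_N(\tfrac nN))\xi(n)+N^{-1}b(X_N(\tfrac nN),\xi(n))
\end{equation}
in $\bbR^d$, where the fast motion $\xi$ is a centered stationary sequence, $\Sig$ is a matrix function and $b$ is a vector function. Weak convergence of such slow motions to a diffusion goes back to Khasminskii \cite{Kha}. For fast motions generated by dynamical systems it was established by means of rough paths, see \cite{KM} and \cite{CFKMZ}.

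A strong approximation places $X_N$ and a copy $\Xi_N$ of the limiting diffusion on one probability space and estimates their distance. Following his paper \cite{Ki20}, Kifer proved in \cite[Theorem 2.1]{Ki21} that $E\sup_{t\le T}|X_N(t)-\Xi_N(t)|^{2M}\le CN^{-\delta}$ under mixing conditions suited to dynamical systems. He assumed that $\Sig$ is invertible and that $\Sig^{-1}$ is a Jacobi matrix, so that a change of variables makes the noise additive. The exponent produced by his proof is below $1/(800d)$. Friz and Kifer \cite{FK} (see also \cite{Ki24}) treated general $\Sig$ of class $C^3$, with $b$ not depending on $\xi$, and obtained the almost sure bound $O(N^{-\delta})$ for an unspecified $\delta>0$. For $d=1$ explicit rates in the Prokhorov and Wasserstein metrics, none of them better than $N^{-1/4}$, were found in \cite{AM} and \cite{LW}.

Much more is known about plain sums, which correspond to $\Sig=\mathrm{Id}$ and $b=0$. For independent bounded summands the error is of order $N^{-1/2}\log N$ by Koml\'os, Major and Tusn\'ady \cite{KMT}, see \cite{Ei} and \cite{Za} for vectors. For dependent summands the martingale and block methods stop at $N^{-1/4}$ (see, for instance, \cite{Go}). Better almost sure rates were obtained when an independent or regenerative structure is available \cite{BLW,KW,MR}, and in this way also for scalar observables of dynamical systems \cite{CDKM1,CDKM2}. In the Wasserstein metric on paths, going beyond $N^{-1/4}$ for dynamical systems is named as an open problem in the recent paper \cite{FW}.

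The purpose of this paper is to show that for exponentially mixing fast motions the rate $N^{-1/2}$ holds, up to a power of $\log N$, for the full nonlinear problem (\ref{rec}) in any dimension. We drop both structural assumptions of \cite{Ki21} and require no additional smoothness. Our estimate holds almost surely and in all $L^p$, so it also settles the question from \cite{FW} for uniformly hyperbolic maps. Under the polynomial mixing assumption of \cite{Ki21} and \cite{FK} we reach every exponent below $2/3$ in the moment estimate of the former and every exponent below $2/5$ in the almost sure estimate of the latter. Continuous time suspensions are not considered here.

We move the law of the sequence of summands to the Gaussian law along the usual interpolation and bound the speed of this motion. This way of estimating transport distances comes from \cite{OV}, \cite{LNP} and \cite{Bon}, and the local expansion we use is that of Stein \cite{St}. Dyadic decompositions go back to \cite{KMT}. They were applied to L\'evy areas in \cite{Da2} and \cite{FL} and to dependent fields in \cite{BK}, and a different use of Stein's method for strong embeddings appears in \cite{Ch}. Two further devices make the argument work here. First, we add a multiscale Gaussian noise which has partial sums of logarithmic size and still smooths each individual summand. Secondly, we write the third order error terms as a velocity composed of Haar functions. Its coefficients are even functions of the Gaussian variables, which produces the cancellation needed for iterated sums. The passage to the slow motion is a borderline version of the subdivision argument of Davie \cite{Da1}.

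\section{Preliminaries and main results}

\subsection{Diffusion approximation}
We work in the setting of \cite{Ki21}. Let $\xi(n)$, $n\in\mathbb Z$, be a stationary sequence in $\bbR^d$ on $(\Omega,\cF,P)$, and let $\cF_{mn}\subset\cF$, $-\infty\le m\le n\le\infty$, be $\sigma$-algebras which increase with the interval $[m,n]$. Put
\begin{align*}
\phi(n)&=\sup_m\sup\{|P(G'|G)-P(G')|:\ G\in\cF_{-\infty,m},\ P(G)>0,\ G'\in\cF_{m+n,\infty}\},\\
\rho(n)&=\sup_m\|\xi(m)-E(\xi(m)|\cF_{m-n,m+n})\|_\infty .
\end{align*}
Recall (see \cite{Bra}) that for a real $\cF_{m+n,\infty}$-measurable $U$,
\begin{equation}\label{phi}
\|E(U|\cF_{-\infty,m})-EU\|_\infty\le2\phi(n)\|U\|_\infty .
\end{equation}
We assume that $\Sig$ is twice differentiable and that, for some $L\ge1$,
\begin{equation}\label{bounds}
\begin{gathered}
E\xi(0)=0,\qquad |\xi(0)|,\ |\Sig|,\ |\nabla\Sig|,\ |\nabla^2\Sig|,\ |b|\le L,\\
|b(x,y)-b(x',y')|\le L(|x-x'|+|y-y'|).
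\end{gathered}
\end{equation}
The process $X_N$ is defined by (\ref{rec}), by $X_N(0)=x_0\in\bbR^d$ and by $X_N(t)=X_N([Nt]/N)$. We impose one of the following two conditions, each of which also specifies numbers $\delta$ and $p^*>0$.
\begin{itemize}
\item[(E)] $\phi(n)+\rho(n)\le C_0e^{-c_0n}$ for some $c_0>0$. Here $\delta=\frac12$ and $p^*=\infty$.
\item[(P)] $\phi(n)+\rho(n)\le C_0n^{-a}$ for some $a\ge4$. Here $\delta$ is any number in $(0,\frac a{2a+2})$ and $p^*=\frac a\delta-2a-2$.
\end{itemize}

Write $u\otimes v=uv^*$, where $*$ denotes transposition. By (\ref{phi}),
\begin{equation}\label{cov}
|E\xi(0)\otimes\xi(r)|\le C(\phi([r/3])+\rho([r/3])),\qquad r\ge3,
\end{equation}
and so we can define
\[
\hat\vs=\sum_{r\ge1}E\xi(0)\otimes\xi(r),\qquad \vs=E\xi(0)\otimes\xi(0)+\hat\vs+\hat\vs^* .
\]
For a matrix $Q$ let $\Sig_2(x)Q$ be the vector with components $\sum_{j,k,l}\frac{\partial\Sig_{ij}(x)}{\partial x_k}\Sig_{kl}(x)Q_{lj}$. Set $c(x)=\Sig_2(x)\hat\vs$ and $\bar b(x)=Eb(x,\xi(0))$. Given a Brownian motion $B$ with covariance matrix $\vs$ at time one, put $W_N(t)=N^{-1/2}B(Nt)$ and let $\Xi_N$ be the strong solution of
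\begin{equation}\label{sde}
d\Xi_N=\Sig(\Xi_N)\,dW_N+(\bar b(\Xi_N)+c(\Xi_N))\,dt,\qquad\Xi_N(0)=x_0 .
\end{equation}
The law of $\Xi_N$ does not depend on $N$, and it is the limiting diffusion of \cite{Ki21}. All stochastic integrals below refer to the filtration of $B$.

\begin{theorem}\label{main}
Assume (\ref{bounds}) and either (E) or (P). Then an extension of the probability space carries a Brownian motion $B$ with covariance matrix $\vs$ such that for every $T>0$, with probability one,
\begin{equation}\label{mainest}
\sup_{0\le t\le T}|X_N(t)-\Xi_N(t)|\le\zeta_T\,N^{-\delta}(\log N)^\ka\qquad\text{for all }N\ge3 .
\end{equation}
Here $\ka$ is an absolute constant and the random variable $\zeta_T$ satisfies $E\zeta_T^p<\infty$ for all $0<p<p^*$.
\end{theorem}

In the form used in \cite{Ki21} this reads as follows.

\begin{corollary}\label{cor}
Assume (\ref{bounds}). Under (E), for all $M\ge1$, $T>0$ and $N\ge3$,
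\[
E\sup_{0\le t\le T}|X_N(t)-\Xi_N(t)|^{2M}\le C(M,T)N^{-M}(\log N)^{2M\ka}.
\]
If only $\phi(n)+\rho(n)\le C_0n^{-4}$, then for any $\delta'<2/3$ one can choose $B$ so that the left hand side is at most $C(M,T)N^{-\delta'}$ for all $M\ge1$, $T>0$ and $N\ge3$.
\end{corollary}

\begin{remark}
The exponent $\delta=1/2$ cannot be increased. Take $d=1$, $\Sig=1$, $b=0$, $x_0=0$ and independent symmetric signs $\xi(n)$. Then $X_N(1)\in N^{-1/2}\mathbb Z$ while $\Xi_N(1)$ is standard normal, so $E|X_N(1)-\Xi_N(1)|\ge C^{-1}N^{-1/2}$ for every coupling. Some logarithmic factor is also necessary, because $X_N$ is constant on $N$ intervals on which the largest oscillation of $\Xi_N$ is of order $(N^{-1}\log N)^{1/2}$. We make no attempt to optimize $\ka$, and we do not claim that the exponents under (P) are sharp.
\end{remark}

Condition (E) holds for $\xi(n)=\varphi\circ F^n$ when $\varphi$ is a H\"older vector function, $P$ is a Gibbs measure with a H\"older potential, and $F$ is a topologically mixing Axiom A diffeomorphism on a basic set, expanding map or subshift of finite type. Here $\cF_{mn}$ is generated by the cylinders of a Markov partition (see \cite{Bow}), and noninvertible maps are replaced by their natural extensions. The Gauss map and the Gibbs--Markov maps discussed in \cite{Ki21} are covered as well. Since both $\Sig$ and $\vs$ may be degenerate, rectangular matrices $\Sig$ are included by adding zero coordinates.

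\subsection{Sums and iterated sums}
For a sequence $u$ put $S_{mn}(u)=\sum_{m\le j<n}u_j$. Let $S_{mn}=S_{mn}(\xi)$, $B_{st}=B(t)-B(s)$ and
\begin{gather*}
\bbS_{mn}=\sum_{m\le i<j<n}\xi(i)\otimes\xi(j),\qquad \bbB_{mn}=\int_m^nB_{mt}\otimes dB(t),\\
D_{mn}=S_{mn}-B_{mn},\qquad \bbD_{mn}=\bbS_{mn}-(n-m)\hat\vs-\bbB_{mn},\\
\Delta(m,n)=|D_{mn}|+\frac{|\bbD_{mn}|}{\sqrt{n-m}},\qquad\Delta_N=\max_{0\le m<n\le N}\Delta(m,n).
\end{gather*}
For $m\le r\le n$ these definitions give
\begin{equation}\label{chen}
\bbD_{mn}=\bbD_{mr}+\bbD_{rn}+S_{mr}\otimes D_{rn}+D_{mr}\otimes B_{rn}.
\end{equation}

\begin{theorem}\label{sums}
Let $\xi$ be as in Theorem \ref{main}. Then $B$ can be constructed so that, with probability one,
\[
\Delta_N\le\zeta\,N^{\frac12-\delta}(\log N)^\ka\qquad\text{for all }N\ge3,
\]
where $\ka$ is an absolute constant and $E\zeta^p<\infty$ for all $0<p<p^*$.
\end{theorem}

Theorem \ref{sums} is proved in Section \ref{sec4}. In Section \ref{sec5} we show that the same $B$ serves in Theorem \ref{main}, for all $\Sig$, $b$ and $x_0$.

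\section{Preliminary estimates}

\subsection{General lemmas}
From now on $N$ is large and $\ell=\log N$. Constants $C$ do not depend on $N$, constants $\ka$ are absolute, and both may change from line to line. A quantity is called \emph{negligible}, written $O(N^{-\infty})$, if it is $O(N^{-Q})$ for every $Q$. For random vectors $U$ and nonrandom numbers $v$ we write
\[
U\prec v\quad\text{if}\quad\|U\|_{Q\ell}\le C_Q\,\ell^\ka v\ \text{ for every }Q\ge2,
\]
where $\|\cdot\|_q$ is the $L^q$ norm and $C_Q$ depends neither on $N$ nor on the other indices of $U$ and $v$.

Such bounds can be added and multiplied. They are preserved by conditional expectations and by maxima of $N^C$ terms. If $U\prec v$ then $E(|U|/(\ell^{\ka+1}v))^{2\ell}\le(C_2/\ell)^{2\ell}$, which is negligible. Hence, after increasing $\ka$,
\begin{gather}
U\prec v\ \Longrightarrow\ P\{|U|>\ell^\ka v\}+E(|U|/v-\ell^\ka)_+=O(N^{-\infty}),\label{tail}\\
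U_N\prec1\ \Longrightarrow\ \sup\nolimits_N\ell^{-\ka}|U_N|\text{ has all moments.}\label{supN}
\end{gather}
For martingale differences $U_j$ and $q\ge2$ we have $\|\sum U_j\|_q^2\le Cq\sum\|U_j\|_q^2$, by \cite{Rio} applied to each coordinate. In particular, for martingale differences,
\begin{equation}\label{mart}
U_j\prec v_j\ \Longrightarrow\ \textstyle\sum_jU_j\prec(\sum_jv_j^2)^{1/2}.
\end{equation}

For random vectors $U,U'$ let $\beta(U,U')$ be the total variation distance (the supremum over events) between their joint law and the product of their laws. It does not exceed $\phi(n)$ if $U$ is $\cF_{-\infty,m}$-measurable and $U'$ is $\cF_{m+n,\infty}$-measurable. The covariance of real functions of $U$ and of $U'$ bounded by one is at most $4\beta(U,U')$ in absolute value (see \cite{Bra}). We use two classical coupling results, due to Strassen \cite{Str} and Berbee \cite{Be}, respectively.

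\begin{lemma}\label{coupl}
(i) Let $U,U'$ be random elements of a finite dimensional normed space such that $P\{U\in\cC\}\le P\{\operatorname{dist}(U',\cC)\le r\}+\epsilon$ for all closed sets $\cC$. Then their laws have a coupling with $P\{\|U-U'\|>r\}\le\epsilon$.

(ii) Let $U,U'$ be random vectors and let $V$ be uniform on $[0,1]$ and independent of $(U,U')$. Then some function $\tilde U$ of $(U,U',V)$ has the law of $U$, is independent of $U'$ and satisfies $P\{\tilde U\ne U\}=\beta(U,U')$.
\end{lemma}

The next lemma is a form of Kolmogorov's criterion.

\begin{lemma}\label{kolm}
Let $U(z)$, $z\in\bbR^k$, be a continuous random field.

(i) If $q\ge2k$ and $\|U(z)-U(z')\|_q\le H|z-z'|$ on a cube of side $s$, then the oscillation of $U$ on this cube has $L^q$ norm at most $C(k)Hs$.

(ii) Let $U(z)-U(z')\prec N^2|z-z'|$ and $U(z)\prec v(z)$, where $v\ge N^{-2}$ is $N^2$-Lipschitz. Then $\sup_{|z|\le2N}|U(z)|/v(z)\prec1$.
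\end{lemma}
\begin{proof}
Chaining over dyadic subdivisions bounds the norm in (i) by $CHs\sum_j2^{jk/q}2^{-j}$. For (ii) cover the ball by $O(N^{6k})$ cubes of side $N^{-5}$. On each of them $v$ varies at most by a factor of $2$, and the oscillation of $U$ is $\prec N^{-3}$ by (i).
\end{proof}

Put $\cG_j=\cF_{-\infty,j}$. We need an inequality of the mixingale type (cf. \cite{Mc}).

\begin{lemma}\label{mixg}
Let $q\ge2$. Suppose that $\|U_j\|_q\le\alpha(0)$ and
$\|E(U_j|\cG_{j-r})\|_q+\|U_j-E(U_j|\cG_{j+r})\|_q\le\alpha(r)$ for $m\le j<n$ and $r\ge1$. Then
\[
\|S_{mn}(U)\|_q\le C\sqrt{q(n-m)}\Big(\alpha(0)+\sum_{s\ge0}2^{s/2}\alpha(2^s)\Big).
\]
\end{lemma}
\begin{proof}
We may assume that the series converges. Let $U_j^s=E(U_j|\cG_{j+2^s})-E(U_j|\cG_{j-2^s})$ for $s\ge0$ and $U_j^{-1}=0$. Then $\|U_j-U_j^s\|_q\le\alpha(2^s)$, so $U_j=\sum_{s\ge0}(U_j^s-U_j^{s-1})$. The $s$-th term is $\cG_{j+2^s}$-measurable and has conditional mean zero given $\cG_{j-2^s}$. These terms are therefore martingale differences when $j$ runs over a residue class modulo $2^{s+1}$. Summing over the classes by the Cauchy--Schwarz inequality we get
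\[
\|S_{mn}(U^s-U^{s-1})\|_q\le C\sqrt{q2^{s}(n-m)}\max_j\|U_j^s-U_j^{s-1}\|_q ,
\]
and it remains to sum over $s$.
\end{proof}

\subsection{Moment estimates}
For a sequence of random variables or vectors $u_j$ let $\|u\|_*$ be the least number such that $\|u_j\|_\infty\le\|u\|_*$ and $\|u_j-E(u_j|\cF_{j-r,j+r})\|_\infty\le\|u\|_*r^{-2}$ for all $j$ and all $r\ge1$. It is finite when $u_j$ is a fixed Lipschitz function of $\xi(j)$.

\begin{lemma}\label{mom}
Let $u,v$ be centered real sequences with $\|u\|_*,\|v\|_*<\infty$.

(i) For $q\ge2$ we have $\|S_{mn}(u)\|_q\le C\|u\|_*\sqrt{q(n-m)}$.

(ii) Let $l(j)\le j$ be integers and let $H\ge\|u\|_*$. If $S_{l(j),i}(u)\prec H$ whenever $m\le j<n$ and $l(j)\le i\le j$, then
\[
\sum_{m\le j<n}\big(S_{l(j),j}(u)v_j-E\,S_{l(j),j}(u)v_j\big)\prec H\|v\|_*\sqrt{n-m}.
\]

(iii) If $u_j=\langle w,\xi(j)\rangle$ and $\vs w=0$, then $\sup_{m<n}\|S_{mn}(u)\|_\infty<\infty$.
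\end{lemma}
\begin{proof}
In (i) and (ii) we may take $\|u\|_*=\|v\|_*=1$. Fractional indices below are rounded. Approximating $u_j$ by $E(u_j|\cF_{j-r/2,j+r/2})$ and using (\ref{phi}) we obtain
\begin{equation}\label{r2}
\|E(u_j|\cG_{j-r})\|_\infty+\|u_j-E(u_j|\cG_{j+r})\|_\infty\le Cr^{-2},
\end{equation}
and the same holds for $v$. Thus (i) follows from Lemma \ref{mixg}.

Let $U_j$ be the $j$-th summand in (ii) and let $l=l(j)$. Clearly $U_j\prec H$. By (\ref{r2}),
\begin{equation}\label{r1}
\|S_{li}(u)-E(S_{li}(u)|\cG_{i+r})\|_\infty\le C/r\qquad\text{for }i\ge l .
\end{equation}
Together with (\ref{r2}) for $v$ this gives $U_j-E(U_j|\cG_{j+r})\prec H/r$. If $l<j-2r$, then (\ref{r1}) with $i=j-2r$ and (\ref{r2}) give $E(S_{l,j-2r}(u)v_j|\cG_{j-r})\prec H/r$, and the expectation obeys the same bound. Each of the remaining products $u_iv_j$, $j-2r\le i<j$, satisfies
\[
\|E(u_iv_j|\cG_{j-r})-Eu_iv_j\|_\infty\le Cr^{-2}.
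\]
Indeed, if $j-i\le r/2$ then $u_iv_j$ is within $Cr^{-2}$ of an $\cF_{j-3r/4,\infty}$-measurable variable and (\ref{phi}) applies. If $j-i>r/2$ then $u_i$ is within $Cr^{-2}$ of a $\cG_{j-r/4}$-measurable variable and (\ref{r2}) applies to $v_j$. Hence $E(U_j|\cG_{j-r})\prec H/r$, and Lemma \ref{mixg} yields (ii).

In case (iii), (\ref{r2}) holds with $r^{-4}$ in place of $r^{-2}$. So $u_j=\sum_ku_{jk}$, where $u_{jk}=E(u_j|\cG_k)-E(u_j|\cG_{k-1})$ is bounded by $C(1+|j-k|)^{-4}$. The martingale differences $u'_k=\sum_ju_{jk}$ then satisfy $\|S_{mn}(u)-S_{mn}(u')\|_\infty\le C$. By (\ref{cov}), $ES_{0n}(u)^2=n\langle\vs w,w\rangle+O(1)=O(1)$. Therefore $\sum_{k\ge0}E(u'_k)^2<\infty$, and $S_{m,m+n}(u')\to0$ in $L^2$ as $m\to\infty$. The law of $S_{m,m+n}(u)$ does not depend on $m$, so it is concentrated on $[-C,C]$.
\end{proof}

By (\ref{cov}), $E\bbS_{mn}=(n-m)\hat\vs+O(1)$. Thus, for any joint law of $\xi$ and $B$,
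\begin{equation}\label{apriori}
S_{mn},\,B_{mn},\,\Delta(m,n)\prec\sqrt{n-m},\qquad\bbS_{mn},\,\bbB_{mn}\prec n-m .
\end{equation}

Next we fix the length of blocks. Let $g=g(N)\ge4$ be the least power of $2$ which is not smaller than $\ell^2$ under (E), and not smaller than $N^{1-2\delta}$ under (P). Then $\sqrt{g/N}\le C\ell N^{-\delta}$ and
\begin{equation}\label{varpi}
\varpi:=\sup_{r\ge g/4}r^2(\phi(r)+\rho(r))\le C\sqrt{g/N}.
\end{equation}
Under (E) this is clear. Under (P) we have $\varpi\le Cg^{2-a}$, and (\ref{varpi}) follows from $a\ge4$ because
\begin{equation}\label{gpow}
g^{2a-3}\ge g^{a+1}\ge N^{(1-2\delta)(a+1)}=N^{1+\delta p^*}.
\end{equation}

\begin{lemma}\label{drift}
Let $\tilde b_{mn}(x)=\sum_{m\le j<n}(b(x,\xi(j))-\bar b(x))$. Then
\[
\tilde b_{mn}(x)\prec\sqrt{n-m},\qquad\tilde b_{mn}(x)-\tilde b_{mn}(y)\prec\sqrt{g(n-m)}\,(|x-y|+N^{-1/2}).
\]
\end{lemma}
\begin{proof}
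The first bound is Lemma \ref{mom}(i). For the summands of the difference, Lemma \ref{mixg} applies with $\alpha(r)=C|x-y|$ for $r<g$. For $r\ge g$ we can take $\alpha(r)=C(\phi([r/2])+\rho([r/2]))\le C\varpi r^{-2}$. The resulting bracket is at most $C(\sqrt g|x-y|+\varpi)$, and (\ref{varpi}) completes the proof.
\end{proof}

\section{Strong approximations}\label{sec4}

\subsection{A coupling theorem}
In this subsection $n=2^J\le N$, intervals consist of integers, and sequences are indexed by $[0,n)$. Put $u\wedge v=u\otimes v-v\otimes u$. For sequences $x,u$ of vectors define the area and its derivative,
\[
A_{lm}(x)=\sum_{l\le i<j<m}x_i\wedge x_j,\qquad A_{lm}(u,x)=\sum_{l\le i<j<m}(u_i\wedge x_j+x_i\wedge u_j),
\]
so that $A(x+u)=A(x)+A(u,x)+A(u)$. For arrays of vectors $y_{lm}$ and matrices $z_{lm}$ set
\[
\|(y,z)\|_\circ=\max_{0\le l<m\le n}\big(|y_{lm}|+(m-l)^{-1/2}|z_{lm}|\big).
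\]

\begin{theorem}\label{core}
Let $Y_0,\dots,Y_{n-1}$ be centered random vectors in $\bbR^d$. Put
\[
\Gamma_{ij}=EY_i\otimes Y_j,\qquad\Theta_i=\mathrm{Id}-\sum_{|j-i|\le1}\Gamma_{ij},\qquad\cM_{lm}=\sum_{l\le i<m-1}EY_i\wedge Y_{i+1}.
\]
Suppose that
\begin{itemize}
\item[(a)] $\|S_{lm}(Y)\|_q\le K_0\sqrt{q(m-l)}$ for all $l<m$ and $q\ge2$;
\item[(b)] $\beta\big((Y_j)_{|j-i|\le r},(Y_j)_{|j-i|\ge r+2}\big)\le\beta_0$ for all $i$ and for $r=0,1$;
\item[(c)] $\sum_i|\Theta_i|^2\le K_0$.
\end{itemize}
Then $Y$ can be coupled with a sequence $Z$ of independent standard Gaussian vectors so that
\begin{equation}\label{coreest}
P\big\{\|(S(Y)-S(Z),\,A(Y)-\cM-A(Z))\|_\circ>\ell^\ka\big\}\le Cn\ell^2\beta_0+O(N^{-\infty}).
\end{equation}
The constants on the right hand side depend only on $d$ and $K_0$.
\end{theorem}

We first describe perturbations which change both sums and areas only slightly. A \emph{layer} is a random sequence of the form $u=\sum_{I\in\cI}h_I\chi_I$ with the following properties. The family $\cI$ consists of disjoint intervals. Each $h_I$ is a nonrandom real sequence supported in $I$, with $\sum_i|h_I(i)|\le2$, and with $\sum_ih_I(i)=0$ unless $I=[0,n)$. The coefficients $\chi_I$ are random vectors with $\chi_I\prec1$. Given a layer and a sequence $x$, put
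\[
x_I^{lm}=\sum_{j\in I\cap[l,m)}\big(S_{0j}(h_I)+S_{0,j+1}(h_I)\big)x_j .
\]

\begin{lemma}\label{layer}
Let $u$ be a layer. Then $S_{lm}(u)\prec1$. Suppose also that $S_{lm}(x)\prec\sqrt{m-l}$ for all $l<m$, and that the vectors $(\chi_I,(x_j)_{j\in I})$, $I\in\cI$, are conditionally independent given a $\sigma$-algebra $\cK$. Then
\[
A_{lm}(u,x)-\sum_{I\in\cI}E(\chi_I\wedge x_I^{lm}|\cK)\prec\sqrt{m-l}.
\]
\end{lemma}
\begin{proof}
At most one interval contributes to $S_{0j}(u)$, which gives the first claim. Next,
\begin{align*}
A_{lm}(u,x)&=\sum_{l\le j<m}(S_{lj}(u)-S_{j+1,m}(u))\wedge x_j\\
&=\sum_{I\in\cI}\chi_I\wedge x_I^{lm}-(S_{0l}(u)+S_{0m}(u))\wedge S_{lm}(x).
\end{align*}
The last term is $\prec\sqrt{m-l}$. The weights in $x_I^{lm}$ are bounded by $4$ and have total variation at most $4$, so summation by parts gives $x_I^{lm}\prec|I\cap[l,m)|^{1/2}$. After conditional centering the terms $\chi_I\wedge x_I^{lm}$ are martingale differences, and (\ref{mart}) applies.
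\end{proof}

Now we introduce the smoothing noise. Let $e_i=\bbI_{\{i\}}$, $\pi_I=|I|^{-1}\bbI_I$ and $\pi=\pi_{[0,n)}$. Let $\cD$ be the family of dyadic subintervals of $[0,n)$ of length at least $2$. For $I\in\cD$ with left and right halves $I^-,I^+$ put $\tilde h_I=|I|^{-1}(\bbI_{I^-}-\bbI_{I^+})$. Then
\begin{equation}\label{haar}
\pi_{I^\mp}-\pi_I=\pm\tilde h_I,\qquad\text{and hence}\qquad e_i=\pi+\sum_{I\in\cD,\ I\ni i}\pm\tilde h_I .
\end{equation}
Thus every sequence $z$ of vectors has a unique expansion $z=\pi\hat z_*+\sum_{I\in\cD}\tilde h_I\hat z_I$. By (\ref{haar}), the Euclidean norm of the coefficients satisfies
\begin{equation}\label{cmnorm}
|\hat z|\le\sqrt{J+1}\,\sum\nolimits_i|z_i| .
\end{equation}
Let $G=(G_*,(G_I)_{I\in\cD})$ and $Z=(Z_i)$ consist of independent standard Gaussian vectors, and for the moment let $Y,G,Z$ be independent. For $0\le\te\le\pi/2$ set
\[
\gamma=\ell^2\Big(\pi G_*+\sum_{I\in\cD}\tilde h_IG_I\Big),\qquad V_\te=Y\cos\te+Z\sin\te+\gamma,\qquad\cH=\sigma\{Y,G\}.
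\]
The sequence $\gamma$ is a sum of $J+1$ layers, so Lemma \ref{layer} yields
\begin{equation}\label{gamma}
S_{lm}(\gamma)\prec1,\qquad A_{lm}(\gamma,Y),\ A_{lm}(\gamma,Z),\ A_{lm}(\gamma)\prec\sqrt{m-l}.
\end{equation}
Here we condition on the second argument. For the last bound we use $A(\gamma)=\sum_{\mu<\nu}A(\gamma^{(\mu)},\gamma^{(\nu)})$, where the projections $\gamma^{(\mu)}$ of $\gamma$ to the coordinate axes are independent.

The following lemma is the heart of the proof. It shows that the law of $V_\te$ moves much more slowly than $V_\te$ itself.

\begin{lemma}\label{velocity}
For each $\te\in(0,\pi/2)$ there is a random sequence $\tau_\te$ such that
\begin{equation}\label{speed}
\big\|\big(S(\tau_\te),\,A(\tau_\te,V_\te)+\cM\sin2\te\big)\big\|_\circ\prec\min(\sqrt n,1/\te)
\end{equation}
and, for every smooth $f:(\bbR^d)^n\to[-1,1]$ with derivatives of polynomial growth,
\begin{equation}\label{conteq}
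\Big|\frac d{d\te}Ef(V_\te)-E\langle\nabla f(V_\te),\tau_\te\rangle\Big|\le Cn\ell^2\beta_0+O(N^{-\infty}).
\end{equation}
The bounds are uniform in $\te$ and $f$.
\end{lemma}
\begin{proof}
Write $V=V_\te$, $\sn=\sin\te$ and $\cs=\cos\te$. By (a) and (\ref{gamma}), $S_{lm}(V)\prec\sqrt{m-l}$. If $u_i=Q_iZ_i$ with nonrandom matrices $Q_i$ and $v^2=\sum|Q_i|^2$, then
\begin{equation}\label{linear}
S_{lm}(u)\prec v,\qquad A_{lm}(u,V)=\sum_{l\le j<m}S_{lj}(V)\wedge u_j+\sum_{l\le i<m}u_i\wedge S_{i+1,m}(V)\prec v\sqrt{m-l}.
\end{equation}
Indeed, given $\cH$ the two sums are martingales, the second one in reversed time.

For $\te\le n^{-1/2}$ we take $\tau_\te=\cs Z-\sn Y$, and then the left hand side of (\ref{conteq}) vanishes. The bound (\ref{speed}) follows from (\ref{linear}), (a) and the termwise estimates $A_{lm}(Y,V)\prec(m-l)^{3/2}$ and $|\cM_{lm}|\le C(m-l)$. From now on $\te>n^{-1/2}$.

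\emph{Step 1: smoothing.} Let $F(y)=Ef(y+\sn Z+\gamma)$, and let $\partial_i^\mu$ be the derivative in the $\mu$-th coordinate of the $i$-th entry. Shifting the Gaussian vector $G$ we obtain
\begin{equation}\label{cm}
F(y+z)=E\big(f(y+\sn Z+\gamma)\cE(z)\big),\qquad\cE(z)=\exp\big(\ell^{-2}\langle\hat z,G\rangle-\tfrac12\ell^{-4}|\hat z|^2\big).
\end{equation}
The same formula connects the derivatives of $F$ with those of $f$. Differentiate (\ref{cm}) in $z$ at $0$ and use (\ref{cmnorm}) together with $J\le2\ell$. This shows that all partial derivatives of $F$ of order at most three are bounded by an absolute constant.

\emph{Step 2: expansion.} Gaussian integration by parts in $Z$ gives
\begin{equation}\label{deriv}
\frac d{d\te}Ef(V)=\sum_{i,\mu}\Big(\sn\cs\,E\,\partial_i^\mu\partial_i^\mu F(\cs Y)-\sn\,E\,Y_i^\mu\partial_i^\mu F(\cs Y)\Big).
\end{equation}
Fix $i$, and let $y^{(r)}$ be the sequence $\cs Y$ with the entries $|j-i|\le r$ replaced by zero. By Taylor's formula,
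\begin{align*}
\partial_i^\mu F(\cs Y)&=\partial_i^\mu F(y^{(1)})+\cs\sum_{|j-i|\le1}\sum_\nu Y_j^\nu\,\partial_i^\mu\partial_j^\nu F(y^{(2)})+\cdots,\\
\partial_i^\mu\partial_j^\nu F(y^{(2)})&=\partial_i^\mu\partial_j^\nu F(\cs Y)+\cdots .
\end{align*}
The dots stand for a bounded number of integrals, over parameters in $[0,1]$ or $[0,1]^2$, of terms $H\,\partial_i^\mu\partial_j^\nu\partial_k^\sigma F(\cs Y+z)$ with $|j-i|,|k-i|\le2$. Here $H$ and $z$ depend only on $Y$, $\te$ and the parameters, $|H|\le C(1+\max_j|Y_j|)^2$, the sequence $z$ is supported in $[i-2,i+2]$, and $|z_j|\le|Y_j|$.

By (a) with $q$ a small multiple of $\ell^2$, the complement of $\Omega_0=\{\max_j|Y_j|\le\ell\}$ has negligible probability. Truncating $Y_i$ and $Y_j$ at the level $\ell$ and using (b) and Step 1, we get for $|j-i|\le1$,
\[
|E\,Y_i^\mu\partial_i^\mu F(y^{(1)})|+|E\,(Y_i^\mu Y_j^\nu-\Gamma_{ij}^{\mu\nu})\,\partial_i^\mu\partial_j^\nu F(y^{(2)})|\le C\ell^2\beta_0+O(N^{-\infty}).
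\]
In the third order terms we insert $\bbI_{\Omega_0}$, at a negligible cost by Step 1. Then we remove the shift $z$ by (\ref{cm}), applied conditionally on $Y$. On $\Omega_0$ we have $|\hat z|^2\le C\ell^3$ by (\ref{cmnorm}). Hence $\|\bbI_{\Omega_0}\cE(z)\|_q\le e^{Cq/\ell}$, and so $\bbI_{\Omega_0}\cE(z)\prec1$. Consequently, up to an error allowed in (\ref{conteq}), the right hand side of (\ref{deriv}) equals
\begin{equation}\label{expansion}
\begin{split}
&\sn\cs\sum_{i,\mu,\nu}E\Big(\Theta_i^{\mu\nu}\partial_i^\mu\partial_i^\nu f(V)-\sum_{j=i\pm1}\Gamma_{ij}^{\mu\nu}\partial_i^\mu(\partial_j^\nu-\partial_i^\nu)f(V)\Big)\\
&\qquad+\sn\sum_{\mu,\nu,\sigma}\ \sum_i\ \sum_{|j-i|,|k-i|\le2}E\big(w_{ijk}^{\mu\nu\sigma}\,\partial_i^\mu\partial_j^\nu\partial_k^\sigma f(V)\big).
\end{split}
\end{equation}
The weights $w_{ijk}^{\mu\nu\sigma}\prec1$ are $\cH$-measurable and do not depend on $f$.

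\emph{Step 3: second order terms.} Integration by parts replaces $\sn\partial_i^\mu$ by the factor $Z_i^\mu$. So the first line of (\ref{expansion}) equals $E\langle\nabla f(V),\tau'+\tau''\rangle$, where
\[
\tau'_i=\cs\,\Theta_i^*Z_i,\qquad\tau''=\sum_{i=0}^{n-2}(e_i-e_{i+1})\chi_i,\qquad\chi_i=\cs\,(\Gamma_{i,i+1}^*Z_i-\Gamma_{i,i+1}Z_{i+1}).
\]
By (c) and (\ref{linear}), $\|(S(\tau'),A(\tau',V))\|_\circ\prec1$. The even and the odd terms of $\tau''$ form two layers, to which Lemma \ref{layer} applies with $\cK=\cH$. If $I=\{i,i+1\}\subset[l,m)$, then $V_I^{lm}=V_i+V_{i+1}$ and
\[
E(\chi_i\wedge V_I^{lm}|\cH)=2\sn\cs\,(\Gamma_{i,i+1}^*-\Gamma_{i,i+1})=-\sin2\te\;EY_i\wedge Y_{i+1}.
\]
At most two intervals meet $[l,m)$ without being contained in it, and they contribute $O(1)$. Hence $\|(S(\tau''),A(\tau'',V)+\cM\sin2\te)\|_\circ\prec1$.

\emph{Step 4: third order terms.} Fix $\mu,\nu,\sigma$ and the differences $j-i$ and $k-i$. There are boundedly many such choices. Write $w_i$ for the corresponding weights. We decompose the tensor $\sum_iw_i\,e_i\otimes e_j\otimes e_k$ by means of the identities
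\begin{align*}
e_i\otimes e_j\otimes e_k&=e_i^{\otimes3}+e_i\otimes(e_j-e_i)\otimes e_k+e_i\otimes e_i\otimes(e_k-e_i),\\
\sum_iw_ie_i^{\otimes3}&=\Big(\sum_iw_i\Big)\pi^{\otimes3}+\sum_{I\in\cD}\ \sum_{I'=I^\pm}\Big(\sum_{i\in I'}w_i\Big)\big(\pi_{I'}^{\otimes3}-\pi_I^{\otimes3}\big),\\
\pi_{I'}^{\otimes3}-\pi_I^{\otimes3}&=\pm\big(\tilde h_I\otimes\pi_{I'}\otimes\pi_{I'}+\pi_I\otimes\tilde h_I\otimes\pi_{I'}+\pi_I\otimes\pi_I\otimes\tilde h_I\big).
\end{align*}
The second identity is a telescoping sum over the dyadic intervals containing $i$, and the third follows from (\ref{haar}). Group the difference terms of the first identity according to $i$ modulo $5$, and group the others according to $|I|$. This writes the tensor as a sum of $O(\ell)$ expressions $\sum_{I\in\cI}w_I\,h_I\otimes p_I\otimes p'_I$, up to the order of the three factors. In each of them $\cI$ and $h_I$ are as in a layer, the sequences $p_I,p'_I$ are nonrandom and supported in $I$, the weight $w_I$ is $\cH$-measurable, and
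\[
w_I\,|p_I|\,|p'_I|\prec1 .
\]
For the dyadic terms this bound holds because $\sum_{i\in I'}w_i\prec|I|$, while $|\pi_I|^2$ and $|\pi_{I'}|^2$ are at most $2/|I|$.

Put $\partial_h^\mu=\sum_ih(i)\partial_i^\mu$. Two integrations by parts in $Z$, which is independent of $\cH$, give
\[
\sn\,E\big(w_I\,\partial_{h_I}^\mu\partial_{p_I}^\nu\partial_{p'_I}^\sigma f(V)\big)
=\sn^{-1}E\Big(w_I\big(\langle p_I,Z^\nu\rangle\langle p'_I,Z^\sigma\rangle-\delta_{\nu\sigma}\langle p_I,p'_I\rangle\big)\partial_{h_I}^\mu f(V)\Big).
\]
So the second line of (\ref{expansion}) equals $\sn^{-1}E\langle\nabla f(V),\tau'''\rangle$, where $\tau'''$ is a sum of $O(\ell)$ layers. Given $\cH$, each coefficient $\chi_I$ of these layers is a centered and even function of $(Z_i)_{i\in I}$. Therefore $E(\chi_I\wedge V_j|\cH)=0$ for all $j$, and Lemma \ref{layer} gives $\|(S(\tau'''),A(\tau''',V))\|_\circ\prec1$. The lemma follows with $\tau_\te=\tau'+\tau''+\sn^{-1}\tau'''$.
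\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $\Phi_\te(x)=(S(x),A(x)-\cM\cos^2\te)$. The array in (\ref{speed}) is
\[
\dot\Phi_\te:=(\partial_\te\Phi_\te)(V_\te)+\nabla\Phi_\te(V_\te)\tau_\te .
\]
Put $v(\te)=\ell^\ka\min(\sqrt n,1/\te)$, where by (\ref{tail}) we can choose $\ka$ so that $E(\|\dot\Phi_\te\|_\circ-v(\te))_+$ is negligible uniformly in $\te$. Note that $\int_0^{\pi/2}v\le C\ell^{\ka+1}$.

Let $\cC$ be a nonempty closed set of arrays. By mollification we find a smooth function $\varrho$, with bounded derivatives of all positive orders, which is $1$-Lipschitz for $\|\cdot\|_\circ$ and differs from the distance to $\cC$ by at most $1$. Let $\psi$ be smooth with $-1\le\psi'\le0$, $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[3,\infty)$. Set $f_\te(x)=\psi(\varrho(\Phi_\te(x))-\int_0^\te v)$, and denote by $\epsilon$ the right hand side of (\ref{conteq}). By the chain rule and Lemma \ref{velocity},
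\[
\frac d{d\te}Ef_\te(V_\te)\ge E\big[\psi'\cdot\big(\nabla\varrho\cdot\dot\Phi_\te-v(\te)\big)\big]-\epsilon\ge-E(\|\dot\Phi_\te\|_\circ-v(\te))_+-\epsilon .
\]
Integrating in $\te$ we obtain
\begin{align*}
P\{\Phi_0(V_0)\in\cC\}&\le Ef_0(V_0)\le Ef_{\pi/2}(V_{\pi/2})+2\epsilon+O(N^{-\infty})\\
&\le P\{\operatorname{dist}(\Phi_{\pi/2}(V_{\pi/2}),\cC)\le C\ell^{\ka+1}\}+2\epsilon+O(N^{-\infty}),
\end{align*}
uniformly in $\cC$. By Lemma \ref{coupl}(i) we can couple $\Phi_0(V_0)$ and $\Phi_{\pi/2}(V_{\pi/2})$ so that their distance exceeds $C\ell^{\ka+1}$ with probability at most $2\epsilon+O(N^{-\infty})$. Using regular conditional distributions, glue this coupling to the law of $(Y,\Phi_0(V_0))$ on one side and to the law of $(\Phi_{\pi/2}(V_{\pi/2}),Z)$ on the other. By (\ref{gamma}),
\[
\|\Phi_0(V_0)-\Phi_0(Y)\|_\circ\prec1,\qquad\|\Phi_{\pi/2}(V_{\pi/2})-\Phi_{\pi/2}(Z)\|_\circ\prec1,
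\]
and (\ref{coreest}) follows from (\ref{tail}).
\end{proof}

\subsection{Proof of Theorem \ref{sums}}
An invertible linear change of coordinates affects only the constants. So we may assume that $\vs$ is the orthogonal projection $\Pi$ to the first $d_0$ coordinates. We write $\bar A=A-EA$ and $\bbA=\bbB-\bbB^*$, and we denote by $H_N$ various random variables with $H_N\prec1$.

\emph{Step 1: reduction to nondegenerate areas.} For integers $s<t$ put
\[
\Delta'(s,t)=|S_{st}(\Pi\xi)-B_{st}|+(t-s)^{-1/2}|\bar A_{st}(\Pi\xi)-\bbA_{st}| .
\]
We claim that for any joint law of $\xi$ and $B$,
\begin{equation}\label{reduce}
\Delta(s,t)\le H_N(1+\Delta'(s,t)),\qquad0\le s<t\le2N .
\end{equation}
Indeed, $\bbD_{st}-\bbD_{st}^*=\bar A_{st}(\xi)-\bbA_{st}+O(1)$, and It\^o's formula gives
\[
\bbD_{st}+\bbD_{st}^*=S_{st}\otimes D_{st}+D_{st}\otimes B_{st}-\sum_{s\le j<t}\big(\xi(j)\otimes\xi(j)-E\xi(j)\otimes\xi(j)\big).
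\]
The last sum is $\prec\sqrt{t-s}$ by Lemma \ref{mom}(i). Now let $u$ be one of the last $d-d_0$ components of $\xi$, and let $v$ be any component. Then $S_{st}(u)$ is bounded by Lemma \ref{mom}(iii). The corresponding entry of $\bbA_{st}$ vanishes, and that of $A_{st}(\xi)$ equals
\[
2\sum_{s\le j<t}S_{sj}(u)v_j-S_{st}(u)S_{st}(v)+\sum_{s\le j<t}u_jv_j .
\]
After centering, each of these terms is $\prec\sqrt{t-s}$ by Lemma \ref{mom}. This proves (\ref{reduce}). If $d_0=0$ then $\Delta'=0$ and the theorem follows from (\ref{supN}), so let $d_0\ge1$.

\emph{Step 2: blocks.} In this step and the next $N=2^k$ with $k\ge k_0$, where $k_0$ is so large that $n=N/g\ge4$. Put $t_i=N+ig$ and
\[
\xi'(j)=\Pi E(\xi(j)|\cF_{j-g/4,j+g/4}),\qquad Y_0=0,\qquad Y_i=g^{-1/2}S_{t_it_{i+1}}(\xi'),\quad1\le i<n .
\]
Considering separately $r<g/4$ and $r\ge g/4$ in the definition of $\|\cdot\|_*$, we see that
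\begin{equation}\label{xiprime}
\|\Pi\xi-\xi'\|_*\le2\varpi .
\end{equation}
We check the conditions of Theorem \ref{core} in $\bbR^{d_0}$. Condition (a) follows from Lemma \ref{mom}(i).

The vector $Y_i$ is $\cF_{t_i-g/4,t_{i+1}+g/4}$-measurable. Hence the three groups of $Y_j$ with $j\le i-r-2$, with $|j-i|\le r$ and with $j\ge i+r+2$ are separated by time gaps of at least $g/2$. Their joint law is within $2\phi(g/2)$ of the product of the three laws. The joint law of the two outer groups is within $\phi(g/2)$ of the product of their laws. Thus (b) holds with $\beta_0=3\phi(g/2)$.

For $2\le i\le n-2$ we have
\[
\sum_{|j-i|\le1}\Gamma_{ij}=g^{-1}\sum_{t_i\le r<t_{i+1}}\ \sum_{t_{i-1}\le r'<t_{i+2}}E\xi'(r)\otimes\xi'(r').
\]
Replacing $\xi'$ by $\Pi\xi$ here costs at most $Cg\rho(g/4)\le C\varpi$. Extending the inner sum to all $r'$ then costs at most $C\varpi$ by (\ref{cov}), and it produces the identity matrix. So $|\Theta_i|\le C\varpi\le Cn^{-1/2}$. The other three $\Theta_i$ are bounded, and (c) follows.

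\emph{Step 3: the Brownian motion.} Write $Y^{(k)}$ for the sequence just defined. Since $Y_0=0$ and $g$ is nondecreasing in $N$, a time gap of at least $g(2^k)/2$ separates $Y^{(k)}$ from all $Y^{(k')}$ with $k'<k$. We apply Lemma \ref{coupl}(ii) successively, each time including the earlier uniform variables in $U'$. This gives independent $\tilde Y^{(k)}$, distributed as $Y^{(k)}$, with $P\{\tilde Y^{(k)}\ne Y^{(k)}\}\le\phi(g(2^k)/2)$.

Using a new uniform variable for each $k$, attach to $\tilde Y^{(k)}$ a Gaussian sequence $Z^{(k)}$ as in Theorem \ref{core}. These sequences are independent. Set $B_{t_it_{i+1}}=g^{1/2}Z_i^{(k)}$, interpolate by independent Brownian bridges, and use an independent Brownian motion on $[0,2^{k_0}]$. Then $B$ is a Brownian motion with covariance matrix $\Pi$.

Let $s=t_l$ and $t=t_m$ with $1\le l<m\le n$. By Lemma \ref{mom} and (\ref{xiprime}),
\begin{gather*}
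S_{st}(\Pi\xi)-g^{1/2}S_{lm}(Y)\prec\varpi\sqrt N,\qquad\bar A_{st}(\Pi\xi)-\bar A_{st}(\xi')\prec\varpi(t-s),\\
\bar A_{st}(\xi')-g\bar A_{lm}(Y)\prec\sqrt{g(t-s)}.
\end{gather*}
In the second bound we took $l(j)=s$, and in the third we took for $l(j)$ the left end of the block containing $j$. Moreover, by (\ref{phi}) and (\ref{mart}),
\begin{gather*}
g|EA_{lm}(Y)-\cM_{lm}|\le C(t-s)\sum_{r\ge g}\phi(r-g/2)\le C\varpi(t-s),\\
\bbA_{st}-gA_{lm}(Z)=\sum_{l\le i<m}\bbA_{t_it_{i+1}}\prec\sqrt{g(t-s)} .
\end{gather*}
By (\ref{varpi}), each of these errors contributes $\prec\sqrt g$ to $\Delta'(s,t)$. Combining them with (\ref{coreest}), (\ref{reduce}) and (\ref{tail}), we find an event $O_k$ outside of which
\begin{equation}\label{epoch}
\Delta(t_l,t_m)\le k^\ka\sqrt{g(2^k)}\qquad\text{for all }1\le l<m\le n,
\end{equation}
and such that $P(O_k)\le C\ell^2Ng^{-1}\phi(g/2)+O(N^{-\infty})$. This probability is negligible under (E). Under (P) it is at most $Ck^22^{-k\delta p^*}$ by (\ref{gpow}). In both cases the variable $\zeta'=\sup_k2^{k\delta}\bbI_{O_k}$ has finite moments of all orders $p<p^*$.

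\emph{Step 4: concatenation.} Now let $N$ be arbitrary and let $0\le s=r_0<\dots<r_\nu=t\le N$. Iterating (\ref{chen}) we get
\[
\bbD_{st}=\sum_{i=1}^\nu\big(\bbD_{r_{i-1}r_i}+S_{sr_{i-1}}\otimes D_{r_{i-1}r_i}+D_{r_{i-1}r_i}\otimes B_{r_it}\big).
\]
By (\ref{apriori}) it follows that $\Delta(s,t)\le H_N\sum_i\Delta(r_{i-1},r_i)$. We can choose the partition so that $\nu\le C\ell$ and each piece either has length at most $Cg(N)$ or is one of the intervals in (\ref{epoch}) with $2^k\le N$. We use (\ref{epoch}) for the pieces of the second kind outside $O_k$, and (\ref{apriori}) in all other cases. This gives
\[
\Delta_N\le H_N\Big(\sqrt{g(N)}+\max_{2^k\le N}2^{k/2}\bbI_{O_k}\Big)\le H_N\,N^{\frac12-\delta}(1+\zeta').
\]
Theorem \ref{sums} follows from (\ref{supN}) and H\"older's inequality.\qed

\section{Approximation of the slow motion}\label{sec5}

The Brownian motion $B$ anticipates the sequence $\xi$, so martingale estimates cannot be applied to $X_N-\Xi_N$. Instead we obtain estimates for the flow of the diffusion which are uniform in the initial point, and then we argue pathwise.

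\subsection{The stochastic flow}
We may assume that $T$ is an integer. Put $\ve=N^{-1/2}$, $x_n=X_N(n/N)$ and $\fb=\bar b+c$. The functions $\Sig$, $\nabla\Sig$, $\Sig_2$ and $\fb$ are bounded and Lipschitz. For integers $m\ge0$ let $\Psi_{mt}(x)$, $t\ge m$, solve
\[
d\Psi=\ve\Sig(\Psi)\,dB+\ve^2\fb(\Psi)\,dt,\qquad\Psi_{mm}(x)=x .
\]
We take a version which is continuous in $(t,x)$ and satisfies $\Psi_{rt}\circ\Psi_{mr}=\Psi_{mt}$ (see \cite{Ku}). Then $\Xi_N(t)=\Psi_{0,Nt}(x_0)$. For an interval $[m,n)$ we always write $h=(n-m)/N$.

\begin{lemma}\label{local}
Uniformly in $x,y$ and in intervals with $h\le1/\ell$,
\begin{gather}
\sup\nolimits_{m\le t\le n}|\Psi_{mt}(x)-x|\prec\sqrt h,\label{f1}\\
\Psi_{mn}(x)-\Psi_{mn}(y)-(x-y)-\ve(\Sig(x)-\Sig(y))B_{mn}\prec h|x-y|,\label{f2}\\
\Psi_{m,m+1}(x)-x-\ve\Sig(x)B_{m,m+1}-\ve^2\Sig_2(x)\bbB_{m,m+1}-\ve^2\fb(x)\prec\ve^3 .\label{f3}
\end{gather}
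\end{lemma}
\begin{proof}
We use the Burkholder--Davis--Gundy inequality in the form
\[
\Big\|\sup_{m\le t\le n}\Big|\int_m^tH\,dB\Big|\,\Big\|_q^2\le Cq\int_m^n\|H_t\|_q^2\,dt,\qquad q\ge2
\]
(see \cite{Dav}). It gives (\ref{f1}) at once. For $v_t=\Psi_{mt}(x)-\Psi_{mt}(y)$, together with Gronwall's inequality, it gives $\|v_t\|_q\le Ce^{Cqh}|x-y|$. Since $h\le1/\ell$, we get $v_t\prec|x-y|$ and then $v_t-v_m\prec\sqrt h|x-y|$. The inequality
\[
|\Sig(x')-\Sig(y')-\Sig(x)+\Sig(y)|\le C|x'-y'-x+y|+C(|x'-x|+|y'-y|)|x-y|
\]
now shows that $\Sig(\Psi_{mt}(x))-\Sig(\Psi_{mt}(y))-\Sig(x)+\Sig(y)\prec\sqrt h|x-y|$. Integrating this against $\ve\,dB$ and adding the drift term we obtain (\ref{f2}).

Finally, denote by $\nabla\Sig(x)[u]$ the derivative in the direction $u$. For $m\le t\le m+1$ we have $\Psi_{mt}(x)-x-\ve\Sig(x)B_{mt}\prec\ve^2$ by (\ref{f1}). Hence
\[
\Sig(\Psi_{mt}(x))-\Sig(x)-\nabla\Sig(x)[\ve\Sig(x)B_{mt}]\prec\ve^2,\qquad\fb(\Psi_{mt}(x))-\fb(x)\prec\ve,
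\]
and (\ref{f3}) follows by integration.
\end{proof}

\begin{lemma}\label{lip}
For integers $k,r\ge0$ and for $R\ge1$ let $\Lambda(k,r,R)$ be the supremum of $|\Psi_{rt}(x)-\Psi_{rt}(y)|/|x-y|$ over $2^k\le N<2^{k+1}$, over $r\le t\le r+2^{k+1}T$, and over $x\ne y$ with $|x|,|y|\le R$. Then $\|\Lambda(k,r,R)\|_p\le C_pR$ for every $p\ge1$.
\end{lemma}
\begin{proof}
By a time shift and Brownian scaling it suffices to consider the flow $\Psi_t$, $0\le t\le2T$, of the equation $d\Psi=\lambda\Sig(\Psi)dB+\lambda^2\fb(\Psi)dt$, where $\lambda=(2^k/N)^{1/2}\in[0,1]$. We regard $z=(x,y,\lambda)$ as a parameter. The difference $v_t=\Psi_t(x)-\Psi_t(y)$ satisfies
\[
dv_t=\sum_jQ_j(t)v_t\,dB_j(t)+u_t\,dt,\qquad Q_j(t)=\lambda\int_0^1\nabla\Sig_{\cdot j}(\Psi_t(y)+sv_t)\,ds,
\]
with $|u_t|\le C|v_t|$. Let $U_{st}=U_{0t}U_{0s}^{-1}$ be the fundamental matrix of the equation $dU=\sum_jQ_jU\,dB_j$, and let $\bar U_{st}=\sup_{s\le t'\le t}|U_{st'}|$. Iterating the formula $v_t=U_{0t}v_0+\int_0^tU_{st}u_s\,ds$ we obtain
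\begin{equation}\label{dyson}
\sup_{t\le2T}|v_t|\le\cZ(z)|x-y|,\qquad\cZ(z)=\sum_{\nu\ge0}C^\nu\!\!\int\limits_{s_0<s_1<\dots<s_{\nu+1}}\prod_{i=0}^\nu\bar U_{s_is_{i+1}}\,ds_1\cdots ds_\nu,
\end{equation}
where $s_0=0$ and $s_{\nu+1}=2T$.

The matrices $Q_j$ are bounded, so the conditional moments of $\bar U_{st}$ given the past of $B$ at time $s$ are bounded by constants. By successive conditioning, a product of some of the factors in (\ref{dyson}) has $L^p$ norm at most $C_p^{\nu+1}$. By the usual Burkholder--Gronwall estimates, $\Psi_t(x)$ and $\Psi_t(y)$ are Lipschitz functions of $z$ with values in every $L^p$, uniformly in $t$. The same is then true of $Q_j(t)$, and hence of $\bar U_{st}$. Replacing the factors one at a time and using the Cauchy--Schwarz inequality, we see that the product in (\ref{dyson}) is Lipschitz in $L^p$ with constant $(\nu+1)C_p^{\nu+1}$.

The simplex has volume $(2T)^\nu/\nu!$, so $\|\cZ(z)\|_p\le C_p$ and $\|\cZ(z)-\cZ(z')\|_p\le C_p|z-z'|$. Take a continuous modification of $\cZ$. By continuity, (\ref{dyson}) holds almost surely for all $x,y$ and for the finitely many relevant $\lambda$. For $p\ge4d+2$ we apply Lemma \ref{kolm}(i) on $O(R^{2d})$ unit cubes and get the bound $C_pR^{2d/p}\le C_pR$. Smaller $p$ follow from this.
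\end{proof}

\subsection{Comparison on short intervals}
Let $k=[\log_2N]$ and $K=k^\ka$, where $\ka\ge2$ is a sufficiently large absolute constant. We combine (\ref{apriori}) and Lemmas \ref{drift} and \ref{local} with Lemma \ref{kolm}(ii) and (\ref{tail}). The increment bounds required by Lemma \ref{kolm}(ii) follow from (\ref{f2}) and (\ref{bounds}). We obtain an event $\Omega_N$, whose complement has negligible probability, on which the following estimates hold for all $|x|,|y|\le N$ and all $0\le m<n\le TN$ with $h\le K^{-3}$:
\begin{gather}
\ve|S_{mn}|,\ \ve|B_{mn}|,\ |\Psi_{mn}(x)-x|\le K\sqrt h,\qquad\ve^2|\bbS_{mn}|\le Kh,\label{g1}\\
\ve|\tilde b_{mn}(x)|\le K\sqrt h,\qquad\ve|\tilde b_{mn}(x)-\tilde b_{mn}(y)|\le K\sqrt{gh}\,(|x-y|+\ve),\label{g2}\\
|\Psi_{mn}(x)-\Psi_{mn}(y)-(x-y)-\ve(\Sig(x)-\Sig(y))B_{mn}|\le Kh(|x-y|+\ve),\label{g3}
\end{gather}
and the left hand side of (\ref{f3}) has norm at most $K\ve^3$. Since $|x_n|\le C\sqrt N$ for $n\le TN$, these estimates apply to all points used below. Put
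\[
\eta=\ve(\Delta_{TN}+\sqrt g),\qquad\text{so that}\qquad\ve\le\eta,\quad\ve|D_{mn}|\le\eta,\quad\ve^2|\bbD_{mn}|\le\eta\sqrt h .
\]
We call a dyadic interval $[m,n)\subset[0,TN)$ \emph{short} if $h\le K^{-3}$.

\begin{lemma}\label{short}
For large $N$, on $\Omega_N$, every short interval satisfies
\[
|x_n-x_m|\le CK\sqrt h\qquad\text{and}\qquad|x_n-\Psi_{mn}(x_m)|\le C\eta .
\]
\end{lemma}
\begin{proof}
Throughout the proof $r$ is the midpoint of $[m,n)$ and $x=x_m$. Note that $K\sqrt h\le1$ and that $\Sig_2(x)(u\otimes v)=\nabla\Sig(x)[\Sig(x)u]\,v$.

Let $J_{mn}=x_n-x_m-\ve\Sig(x_m)S_{mn}-\ve^2\Sig_2(x_m)\bbS_{mn}$. We show by induction on the length that, for a suitable $C_1$ and large $N$,
\begin{equation}\label{J}
|J_{mn}|\le(L+4C_1K^3\sqrt h)h\le K^2h .
\end{equation}
For $n=m+1$ this follows from (\ref{rec}). Suppose that it holds for both halves. Using only the bound $K^2h$ and (\ref{g1}) we get $|x_r-x|\le CK\sqrt h$ and
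\begin{equation}\label{taylor}
|\Sig(x_r)-\Sig(x)-\nabla\Sig(x)[\ve\Sig(x)S_{mr}]|\le CK^2h .
\end{equation}
Since $\bbS_{mn}=\bbS_{mr}+\bbS_{rn}+S_{mr}\otimes S_{rn}$, we have
\begin{align*}
J_{mn}-J_{mr}-J_{rn}={}&\ve\big(\Sig(x_r)-\Sig(x)-\nabla\Sig(x)[\ve\Sig(x)S_{mr}]\big)S_{rn}\\
&+\ve^2(\Sig_2(x_r)-\Sig_2(x))\bbS_{rn}.
\end{align*}
The norm of this expression is at most $C_1K^3h^{3/2}$, where $C_1$ depends only on $d$ and $L$. As $4/\sqrt2+1<4$, we obtain (\ref{J}). The first assertion follows, and (\ref{taylor}) holds for all short intervals of length at least $2$.

For the second assertion put
\begin{gather*}
E_{mn}=x_n-\Psi_{mn}(x_m),\qquad R_{mn}=E_{mn}-\cL_{mn}(x_m),\\
\cL_{mn}(z)=\ve\Sig(z)D_{mn}+\ve^2\Sig_2(z)\bbD_{mn}+\ve^2\tilde b_{mn}(z).
\end{gather*}
If $n=m+1$ then $\bbD_{mn}=-\hat\vs-\bbB_{mn}$. Comparing (\ref{rec}) with (\ref{f3}) we get $|R_{mn}|\le K\ve^3\le K\eta h$ in this case.

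For a longer interval let $y=\Psi_{mr}(x)$, so that $x_r-y=E_{mr}$. By (\ref{g2}),
\[
E_{mr}=\ve\Sig(x)D_{mr}+O(K\eta\sqrt h+|R_{mr}|),\qquad|E_{mr}|\le C\eta+|R_{mr}| .
\]
Both $x_r$ and $y$ are within $CK\sqrt h$ of $x$. Therefore
\[
\Sig(x_r)-\Sig(y)=\nabla\Sig(x)[\ve\Sig(x)D_{mr}]+O(K\eta\sqrt h+|R_{mr}|).
\]
By the flow property $E_{mn}=E_{rn}+\Psi_{rn}(x_r)-\Psi_{rn}(y)$, and so (\ref{g3}) yields
\[
E_{mn}=E_{mr}+E_{rn}+\ve^2\Sig_2(x)(D_{mr}\otimes B_{rn})+O(K^2\eta h+K\sqrt h\,|R_{mr}|).
\]
On the other hand, by (\ref{taylor}), (\ref{g2}) and the Lipschitz continuity of $\Sig_2$,
\[
\cL_{rn}(x_r)=\cL_{rn}(x)+\ve^2\Sig_2(x)(S_{mr}\otimes D_{rn})+O(K^2\eta h).
\]
By (\ref{chen}), the two $\Sig_2$ terms in the last two formulas add up to $\cL_{mn}(x)-\cL_{mr}(x)-\cL_{rn}(x)$. Hence
\[
|R_{mn}|\le(1+CK\sqrt h)|R_{mr}|+|R_{rn}|+CK^2\eta h .
\]
Let $R(h)$ be the maximum of $|R_{mn}|/h$ over the short intervals with a given $h$. We have shown that $R(\ve^2)\le K\eta$ and $R(h)\le(1+CK\sqrt h)R(h/2)+CK^2\eta$. There are at most $K$ values of $h$, and the product of the factors $1+CK\sqrt h$ over all of them is bounded. Thus $R(h)\le CK^3\eta$, which gives $|R_{mn}|\le C\eta$. Since also $|\cL_{mn}(x)|\le C\eta$, the lemma follows.
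\end{proof}

\subsection{Completion of the proofs}
Let $n_*$ be the largest power of $2$ not exceeding $2^kK^{-3}$. It depends on $N$ only through $k$. Given $n\le TN$, split $[0,n)$ into short intervals with endpoints $0=n_0<\dots<n_\nu=n$, using first the multiples of $n_*$ and then the binary expansion of the remainder. Then $\nu\le CK^3$. With $y_i=\Psi_{n_{i-1}n_i}(x_{n_{i-1}})$ the flow property gives
\begin{equation}\label{fan}
x_n-\Psi_{0n}(x_0)=\sum_{i=1}^\nu\big(\Psi_{n_in}(x_{n_i})-\Psi_{n_in}(y_i)\big).
\end{equation}
On $\Omega_N$, Lemma \ref{short} and (\ref{g1}) show that $|x_{n_i}-y_i|\le C\eta$ and
\begin{equation}\label{ball}
|x_{n_i}|,\ |y_i|\le C_2K^3 .
\end{equation}
Let $\Lambda_k\ge1$ be the maximum of $\Lambda(k,r,C_2K^3)$ over the multiples $r\le2^{k+1}T$ of $n_*$. By Lemma \ref{lip}, $\|\Lambda_k\|_p\le C_pK^6$ for every $p$, and so $\sup_k\Lambda_k/(kK^6)$ has all moments.

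If $n_i$ is a multiple of $n_*$, the $i$-th term in (\ref{fan}) is at most $C\Lambda_k\eta$. Otherwise $n-n_i<n_*$, and this term is at most $C\eta$ by (\ref{g1}) and (\ref{g3}). Let $H_N$ be $\sqrt N$ times the largest oscillation of $\Xi_N$ on the intervals $[n/N,(n+1)/N]$, $n<TN$. Then $H_N\prec1$, since the coefficients of (\ref{sde}) are bounded. Denoting by $\cE_N$ the left hand side of (\ref{mainest}), we arrive at
\[
\cE_N\le CK^3\Lambda_kN^{-1/2}(\Delta_{TN}+\sqrt g)+N^{-1/2}H_N+\cE_N\bbI_{\Omega\setminus\Omega_N}.
\]
Since $\cE_N\prec\sqrt N$, all moments of the last term are negligible, and so $\sup_NN\cE_N\bbI_{\Omega\setminus\Omega_N}$ has all moments. Recall that $\sqrt{g/N}\le C\ell N^{-\delta}$. Theorem \ref{sums}, (\ref{supN}) and H\"older's inequality now show that, for an absolute constant $\ka$, the variable $\zeta_T=\sup_{N\ge3}N^\delta(\log N)^{-\ka}\cE_N$ has finite moments of all orders $p<p^*$. The finitely many small $N$ do not affect this conclusion. Theorem \ref{main} is proved.

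The first part of Corollary \ref{cor} is immediate. For the second take $a=4$ and $\delta\in(0,1/3)$ with $2\delta>\delta'$. Then $p^*>2$, and so $E\cE_N^2\le C\ell^{2\ka}N^{-2\delta}$. By (\ref{ball}) and the bound $\sup_{t\le T}|\Xi_N(t)|\prec1$, we have $\cE_N\le\ell^\ka$ outside an event of negligible probability. Hence
\[
E\cE_N^{2M}\le\ell^{2M\ka}E\cE_N^2+O(N^{-\infty})\le C(M,T)N^{-\delta'},
\]
which completes the proof.\qed

\end{document}
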